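\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Afin}{\mathcal A_{\mathrm{fin}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\N}{\mathbb N}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\begin{frontmatter}

\title{Meet-Continuity of Scott Function Spaces\\ over Arbitrary Dcpos}
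\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dcpos $X$ such that $[X\to L]$ is meet-continuous for every meet-continuous dcpo $L$. For continuous $X$, the answer is known to be the RB-domains. In general it is the class of reducible dcpos, defined from the order of $X$ by four inductive rules, and one explicit target suffices to test the property. Every reducible dcpo is quasicontinuous, and the meet-continuous ones are precisely the RB-domains. Hence the RB-domains are the exponentiable objects in the category of meet-continuous dcpos. We also prove that a meet-continuous dcpo $X$ is an RB-domain if and only if $[X\to E]$ is continuous for every domain $E$. Counterexamples show that meet-continuity of $X$ cannot be omitted from these descriptions of RB-domains, and that continuous targets do not suffice to test preservation of meet-continuity.
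\end{abstract}

\begin{keyword}
Meet-continuity \sep Scott function space \sep RB-domain \sep reducible dcpo \sep exponentiable object
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The Scott-continuous maps between two dcpos $X$ and $L$ form a dcpo $[X\to L]$, but approximation properties of $L$ are often lost in passing to it. Given such a property, one would like to know exactly which dcpos $X$ preserve it for all targets $L$. For a property shared by $X$, this is the problem of finding the exponentiable objects of a category of dcpos \cite{AJ,Gierz}.

For continuity, the problem has recently been solved among domains. Miao et al.\ \cite{MiaoEtAl} showed that RB-domains preserve continuity. The converse was obtained by Luan and Li \cite{LuanLi2025} for algebraic $X$ and by Chen \cite{Chen} for continuous $X$, after a counterexample of Shen et al.\ \cite{ShenEtAl} for FS-domains. Luan and Li \cite{LuanLi2026} recognized the RB-domains among FS-domains by Lawson-compact targets.

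Meet-continuous dcpos were introduced by Kou, Liu, and Luo \cite{KLL}; see also \cite{Jia}. Say that $X$ \emph{preserves meet-continuity} if $[X\to L]$ is meet-continuous for every meet-continuous dcpo $L$. He, Li, Zhou, and Zhou \cite[Theorem~5.6]{HLZZ} proved that a continuous dcpo has this property if and only if it is an RB-domain, and that algebraic targets are enough to test it. Their theorem is the starting point of this paper.

All these converses assume that $X$ is continuous. The arguments in \cite{Chen,HLZZ} use the way-below relation of $X$ to embed it in an algebraic test domain. An arbitrary dcpo offers no such embedding. Our aim is to remove the assumption altogether.

We introduce \emph{reducible} dcpos. Roughly speaking, $X$ is reducible if its identity can be reached from finite-image maps by directed suprema, where finitely many auxiliary points may be placed below $X$ along the way. Our main result, Theorem~\ref{thm:main}, says that an arbitrary dcpo preserves meet-continuity if and only if it is reducible. Equivalently, every Scott-continuous map from $X$ to a meet-continuous dcpo lies in the Scott closure of the finite-image maps below it. The test object in the proof is a meet-continuous dcpo built by repeatedly attaching chains below $X$.

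For meet-continuous $X$ the answer takes a classical form: $X$ preserves meet-continuity if and only if it is an RB-domain. Thus continuity, which is a hypothesis in \cite{HLZZ}, becomes a conclusion. By a separate argument, we weaken continuity to meet-continuity in Chen's theorem as well, and we show that algebraic targets suffice when $X$ is meet-continuous and core-compact. These statements are collected in Theorem~\ref{thm:rb}.

None of the remaining hypotheses can be omitted. We exhibit a non-continuous meet-continuous lattice whose function spaces into all domains are meet-continuous. We also associate with each nonempty closed subset $C$ of the Cantor space a non-continuous dcpo that always preserves continuity, but preserves meet-continuity exactly when $C$ is countable.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:positive} shows that reducible dcpos preserve meet-continuity, and Section~\ref{sec:examples} contains the counterexamples. The test object is constructed in Section~\ref{sec:necessary}, where the main theorem is proved. Section~\ref{sec:rb} gives the characterizations of RB-domains.

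\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{AJ,Gierz}. Dcpos and directed sets are nonempty, and a \emph{domain} is a continuous dcpo, not necessarily pointed. Topological terms for dcpos refer to the Scott topology, and $\cl$ denotes Scott closure. A \emph{tail} of a directed set $D$ is a set $D\cap\up d$ with $d\in D$. An upper subset of a dcpo is a dcpo with the same directed suprema. We write $P^\top$ for $P$ with a new greatest element $\top$, and $\Idl(P)$ for the algebraic domain of ideals of a poset $P$.

A dcpo $X$ is \emph{core-compact} if its lattice $\mathcal O(X)$ of open sets is continuous. It is \emph{quasicontinuous} if, whenever $x$ lies in an open set $U$, there is a finite $F\subseteq U$ with $x\in\Int\up F$; see \cite{GL} for the equivalence with the order-theoretic definition. Since $\up F$ is compact, quasicontinuous dcpos are core-compact.

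\begin{definition}
A dcpo $L$ is \emph{meet-continuous} if $x\in\cl(\dn x\cap\dn D)$ whenever $D\subseteq L$ is directed and $x\le\bigvee D$.
\end{definition}

Domains are meet-continuous, and so are dcpos with binary meets that distribute over directed suprema \cite{KLL}. Meet-continuity passes to Scott-continuous retracts \cite[Proposition~3.1.7]{Jia}. If $L'$ is such a retract of $L$, then $[X\to L']$ is a retract of $[X\to L]$. Every domain is a retract of an algebraic domain.

\begin{definition}
For $f\in[X\to L]$, let
\[
\Afin(f)=\{u\in[X\to L]:u\le f\text{ and }u[X]\text{ is finite}\}.
\]
A dcpo $X$ is an \emph{RB-domain} if $\id_X$ is the supremum of a directed subset of $\Afin(\id_X)$.
\end{definition}

Every RB-domain is a domain. We shall use the following known results.

\begin{theorem}\label{thm:known}
Let $X$ be a domain.
\begin{enumerate}
\item If $X$ is an RB-domain, then $[X\to E]$ is a domain for every domain $E$ \cite{MiaoEtAl}.
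\item If $[X\to A]$ is meet-continuous for every algebraic domain $A$, then $X$ is an RB-domain \cite[Theorem~5.5]{HLZZ}.
\end{enumerate}
\end{theorem}

\begin{lemma}[Iwamura; see \cite{Markowsky}]\label{lem:iwamura}
An infinite directed set $D$ is the union of an increasing family $(D_\xi)_{\xi<|D|}$ of directed subsets of cardinality less than $|D|$, with $D_\eta=\bigcup_{\xi<\eta}D_\xi$ for limit ordinals $\eta<|D|$.
\end{lemma}

\section{Function spaces from reducible dcpos to meet-continuous dcpos}\label{sec:positive}

In this section we define reducibility and prove that it is sufficient for the preservation of meet-continuity. Fix a dcpo $X$.

\begin{definition}
A \emph{finite extension} of $X$ is a poset $Z$ containing $X$, with its order, as an upper set, such that $Z\setminus X$ is finite and every $t\in Z$ satisfies $\up t\cap X=\up F_t$ for some finite, possibly empty, set $F_t\subseteq X$. For $t\in Z\setminus X$ and $d\in X$, we write $Z[t\le d]$ for the finite extension obtained by adding the relations $s\le z$ for all $s\le t$ and $z\ge d$.
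\end{definition}

The new points are taken from a fixed countably infinite set disjoint from $X^\top$. A directed subset of $Z$ is finite or has a tail in $X$. Hence $Z$ is a dcpo, and a monotone map on $Z$ is Scott-continuous as soon as its restriction to $X$ is. In particular, the identity map $Z\to Z[t\le d]$ is Scott-continuous.

\begin{definition}\label{def:reducible}
A \emph{state} is a pair $(Z,g)$, where $Z$ is a finite extension of $X$ and $g\in[X\to Z]$ satisfies $g(x)\le x$ for all $x$. The \emph{reducible states} form the least set of states such that $(Z,g)$ is reducible in each of the following cases.
\begin{itemize}
\item[(R1)] The image of $g$ is finite.
\item[(R2)] There is a directed family $(g_i)$ in $[X\to Z]$ such that $g\le\bigvee_i g_i$ and every $(Z,g_i)$ is a reducible state.
\item[(R3)] There are a reducible state $(Z',g')$ and a monotone map $p:Z'\to Z$ fixing $X$ pointwise such that $g=p\circ g'$.
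\item[(R4)] There are $t\in Z\setminus X$ and a directed set $D\subseteq X$ with $t\le\bigvee D$ such that $(Z[t\le d],g)$ is reducible for every $d\in D$.
\end{itemize}
The dcpo $X$ is \emph{reducible} if the state $(X,\id_X)$ is reducible.
\end{definition}

Every RB-domain is reducible, by (R1) and (R2) with $Z=X$. The other two rules have the following meaning. Given $f:X\to L$, a new point $t$ stands for an unspecified lower bound of $f[F_t]$. Rule (R3) allows a value of $f$ to be replaced by such a lower bound, and (R4) lowers it further by meet-continuity of $L$.

The next lemma is a form of the finite case \cite[Proposition~3.3]{HLZZ}. We include a short proof.

\begin{lemma}\label{lem:lower}
Let $P$ be a finite poset, $L$ a meet-continuous dcpo, and $u\in[P\to L]$. For $1\le j\le n$, let $a_j\in P$ and let $D_j\subseteq L$ be directed with $u(a_j)\le\bigvee D_j$. Then
\[
u\in\cl\{v\in[P\to L]:v\le u\text{ and }v(a_j)\in\dn D_j\text{ for all }j\}.
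\]
\end{lemma}

\begin{proof}
Both the hypothesis and the condition $v(a_j)\in\dn D_j$ pass to smaller maps. We may therefore treat one pair $(a,D)$ at a time, and we use induction on $|\dn a|$. Let $\mathcal C$ be the closure in question, and put
\[
S=\{l\le u(a):\text{every }v\le u\text{ with }v(a)\le l\text{ belongs to }\mathcal C\}.
\]
This is a lower set containing $\dn u(a)\cap\dn D$. If it is closed, meet-continuity gives $u(a)\in S$, and hence $u\in\mathcal C$.

Let $E\subseteq S$ be directed, and let $v\le u$ satisfy $v(a)\le\bigvee E$. Applying the induction hypothesis successively to the points $b<a$, we see that $v$ lies in the closure of the maps $w\le v$ with $w(b)\in\dn E$ for all $b<a$. Fix such a $w$. For $e\in E$, let $w_e$ agree with $w$ strictly below $a$, take the value $e$ at $a$, and agree with $u$ outside $\dn a$. For all $e$ in a tail of $E$, the map $w_e$ is monotone and below $u$, so it belongs to $\mathcal C$. The supremum of these maps is above $w$. Thus $w\in\mathcal C$, and so $v\in\mathcal C$. This proves $\bigvee E\in S$.
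\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $X$ be reducible and $L$ meet-continuous. If $\mathcal D\subseteq[X\to L]$ is directed and $f\le\bigvee\mathcal D$, then
\[
f\in\cl\bigl(\Afin(f)\cap\dn\mathcal D\bigr).
\]
In particular, $[X\to L]$ is meet-continuous and $f\in\cl\Afin(f)$ for every $f\in[X\to L]$.
\end{theorem}

\begin{proof}
Let $\mathcal C=\cl(\Afin(f)\cap\dn\mathcal D)$. A \emph{realization} of a finite extension $Z$ is a monotone map $\phi:Z\to L$ extending $f$; it is Scott-continuous. We show by induction on the rules that $\phi\circ g\in\mathcal C$ for every reducible state $(Z,g)$ and every realization $\phi$ of $Z$. The state $(X,\id_X)$ then gives the theorem.

For (R1), let $P=g[X]$. If $t\in P$ and $y\in F_t$, then $\phi(t)\le f(y)\le\bigvee_{h\in\mathcal D}h(y)$. By Lemma~\ref{lem:lower} and directedness of $\mathcal D$, the map $\phi|_P$ lies in the closure of those $v\le\phi|_P$ for which some $h\in\mathcal D$ satisfies $v(t)\le h(y)$ for all these pairs $(t,y)$. Each $x\in X$ is above some $y\in F_{g(x)}$, so $v(g(x))\le h(y)\le h(x)$. Also $v(g(x))\le\phi(x)=f(x)$. Hence $v\circ g\in\Afin(f)\cap\dn\mathcal D$. Since $v\mapsto v\circ g$ is Scott-continuous, $\phi\circ g\in\mathcal C$.

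For (R2), we have $\phi\circ g\le\bigvee_i\phi\circ g_i\in\mathcal C$. For (R3), the map $\phi\circ p$ is a realization of $Z'$.

For (R4), let $P=Z\setminus X$. Each monotone $v\le\phi|_P$ combines with $f$ to give a realization $\phi_v$ of $Z$. The set of those $v\le\phi|_P$ with $\phi_v\circ g\in\mathcal C$ is closed in $[P\to L]$. If $v(t)\le f(d)$ for some $d\in D$, then $\phi_v$ is a realization of $Z[t\le d]$, so $v$ belongs to this set by the induction hypothesis. Since $\phi(t)\le\bigvee f[D]$, Lemma~\ref{lem:lower} shows that $\phi|_P$ belongs to it too.
\end{proof}

\begin{proposition}\label{prop:quasi}
Every reducible dcpo is quasicontinuous.
\end{proposition}

\begin{proof}
Let $x\in U\in\mathcal O(X)$. For a finite extension $Z$, put $U_Z=\{z\in Z:\up z\cap X\subseteq U\}$. This is an upper set with $U_Z\cap X=U$, so it is open in $Z$. We show by induction on the rules that, if a reducible state $(Z,g)$ has $g(x)\in U_Z$, then $x\in\Int\up F$ for some finite $F\subseteq U$.

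In case (R1), the set $g^{-1}(\up g(x))$ is open, contains $x$, and lies in $\up F_{g(x)}\subseteq U$. In each other case, one of the premises satisfies the same assumption. For (R2), some $g_i(x)$ lies in $U_Z$. For (R3), we have $\up g'(x)\cap X\subseteq\up g(x)\cap X$. For (R4), any $d\in D$ will do if $g(x)\nleq t$; otherwise $\bigvee D\in U$, and we take $d\in D\cap U$.
\end{proof}

\section{Continuous targets are insufficient}\label{sec:examples}

This section shows that, once $X$ is no longer continuous, domains cannot serve as the test objects. Our first example is itself meet-continuous.

Let $B^+$ be the set of sequences in $\N\cup\{\infty\}$ with only finitely many finite entries, ordered coordinatewise, and let $B=B^+\cup\{\bot\}$ with $\bot$ least. Directed suprema and binary meets in $B^+$ are coordinatewise, so $B$ is a countable meet-continuous lattice. No $x\in B^+$ is way below the greatest element: choose $n$ with $x_n=\infty$ and approach the greatest element through finite values of the $n$th coordinate. Hence $B$ is not continuous.

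For $m\in\N^\N$, the set $B_m=\{x\in B^+:x\ge m\}$ is open, because a member of $B^+$ falls short of $m$ in only finitely many coordinates. Every open neighbourhood $U$ of a point $x\in B^+$ contains some $B_m$ with $x\in B_m$. Indeed, lower the infinite entries of $x$ to finite ones, one at a time, while staying in $U$, and let $m$ be the resulting sequence. Each member of $B_m$ is above one of the intermediate points.

\begin{proposition}\label{prop:box}
The dcpo $[B\to E]$ is meet-continuous for every domain $E$.
\end{proposition}

\begin{proof}
By passing to retracts, we may assume that $E$ is algebraic. Let $f\le\bigvee\mathcal D$, with $\mathcal D$ directed. Replacing $f(\bot)$ by the compact elements below it expresses $f$ as a directed supremum. We may therefore assume that $k_0=f(\bot)$ is compact.

Consider the countable sets $S$ of compact elements of $E$ such that $k_0\in S$ and $S\cap\dn f(x)$ is directed for every $x\in B$. Since $B$ is countable, every countable set of compact elements is contained in such an $S$. The Scott-continuous maps $f_S(x)=\bigvee(S\cap\dn f(x))$ thus form a directed family with supremum $f$. It suffices to express each $f_S$ as the supremum of an increasing sequence in $\dn f\cap\dn\mathcal D$.

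Call $u\in\dn f\cap\dn\mathcal D$ \emph{simple} if there are $m^1,\dots,m^p\in\N^\N$ and a monotone map $v$ from the subsets of $\{1,\dots,p\}$ to $S$ such that
\[
u(y)=v(J(y)),\qquad J(y)=\{j\le p:y\in B_{m^j}\}.
\]
Any map of this form is Scott-continuous. The constant map $k_0$ is simple, and simple maps lie below $f_S$. Given a simple $u$, a point $x\in B^+$ and $k\in S\cap\dn f(x)$, we construct a simple $u'\ge u$ with $u'(x)\ge k$. Running through the countably many pairs $(x,k)$ then finishes the proof.

For $y\in B^+$ and $J\subseteq\{1,\dots,p\}$, put $y_J=y\vee\bigvee_{j\in J}m^j$. The map $y\mapsto y_J$ is Scott-continuous on $B^+$, and $v(J)\le u(x_J)\le f(x_J)$. By induction on $|J|$, choose $k_J\in S\cap\dn f(x_J)$ above $k$, $v(J)$ and all $k_{J'}$ with $J'\subsetneq J$. Choose $h\in\mathcal D$ with $u\le h$ and $k_J\le h(x_J)$ for all $J$. The set
\[
\{y\in B^+:k_J\le f(y_J)\text{ and }k_J\le h(y_J)\text{ for all }J\}
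\]
is an open neighbourhood of $x$, so it contains some $B_{m^{p+1}}$ with $x\in B_{m^{p+1}}$. Extend $v$ by $v(J\cup\{p+1\})=k_J$. The resulting map $u'$ equals $u$ outside $B_{m^{p+1}}$ and takes the value $k_{J(y)}$ at $y\in B_{m^{p+1}}$. Since $y_{J(y)}=y$, we have $u'\le f$ and $u'\le h$. Thus $u'$ is as required.
\end{proof}

For the second example, let $C$ be a nonempty closed subset of the Cantor space $2^\N$. Let $R_C$ be the set of all finite and infinite prefixes of members of $C$, with the prefix order. Write $x|n$ for the longest prefix of $x$ of length at most $n$. The maps $x\mapsto x|n$ show that $R_C$ is an RB-domain. Define
\[
X_C=R_C\cup\{a\},
\]
where $a$ is a new minimal element that lies strictly below exactly the members of $C$. For $x\in C$ we have $a\le\bigvee_n x|n$, but $a$ has no common lower bound with any $x|n$. Hence the dcpo $X_C$ is not meet-continuous.

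\begin{proposition}\label{prop:tree}
The dcpo $[X_C\to E]$ is continuous for every domain $E$. However, $X_C$ is reducible if and only if $C$ is countable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}(i), $E\times[R_C\to E]$ is a domain. We identify $[X_C\to E]$ with its subset $M$ of pairs $(l,h)$ such that $l\le h(x)$ for all $x\in C$. This subset is closed under directed suprema. Let $(l,h)\in M$ and $l'\ll l$. The sets $\{x\in C:l'\ll h'(x)\}$, for $h'\ll h$, form a directed cover of $C$ that is open in the Cantor topology. By compactness, $(l',h')\in M$ for all sufficiently large $h'\ll h$. So the members of $M$ are cofinal among the pairs way below $(l,h)$ in the product. It follows that $M$ is continuous.

Suppose that $C=\{x_0,x_1,\dots\}$ is countable. For a finite set $F$ of finite words in $R_C$, let $Z_F=X_C\cup\{t\}$, where $\up t\cap X_C=\up(F\cup\{a\})$. Let $g(a)=t$ and $g(x)=x$ for $x\in R_C$. By (R3) with $p(t)=a$, it is enough to show that $(Z_\varnothing,g)$ is reducible. Assume that it is not. We have $t\le\bigvee_n x_j|n$ and $Z_F[t\le s]=Z_{F\cup\{s\}}$. So (R4) lets us choose successively finite prefixes $s_j$ of $x_j$ such that no state $(Z_{\{s_0,\dots,s_j\}},g)$ is reducible. By compactness, some $F=\{s_0,\dots,s_j\}$ contains a prefix of every member of $C$. For large $n$, the formulas $g_n(a)=t$ and $g_n(x)=x|n$ then define finite-image Scott-continuous maps into $Z_F$, which increase to $g$. By (R1) and (R2), $(Z_F,g)$ is reducible, a contradiction.

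Suppose that $C$ is uncountable, and choose a nonempty perfect set $P\subseteq C$. The complete Boolean algebra $\RO(P)$ of regular open subsets of $P$ is meet-continuous. Define $f:X_C\to\RO(P)$ by $f(s)=\{x\in P:s\nleq x\}$ for finite words $s$, and by $f(x)=P$ for $x\in C\cup\{a\}$. This map is Scott-continuous because $P$ has no isolated points. If $u\in\Afin(f)$ and $x\in P$, then $u(x)=u(x|n)$ for some $n$. Hence $u(a)\subseteq f(x|n)$, and so $x\notin u(a)$. Thus $\Afin(f)$ lies in the closed set $\{u:u(a)=\varnothing\}$, which omits $f$. By Theorem~\ref{thm:sufficient}, $X_C$ is not reducible.
\end{proof}

\section{Characterizing reducible dcpos by meet-continuity}\label{sec:necessary}

We now prove the converse of Theorem~\ref{thm:sufficient}. The test object is a union $T=\bigcup_{n\in\N}T_n$ of dcpos, starting with $T_0=X^\top$.

A \emph{block of level $n+1$} is specified by a point $y\in T_n$, called its \emph{top}, and an increasing family $(d_\xi)_{\xi<\lambda}$ in $T_n$, called its \emph{guide}. Here $\lambda$ is an infinite cardinal, and we require
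\[
y\le\bigvee_{\xi<\lambda}d_\xi,\qquad d_\eta=\bigvee_{\xi<\eta}d_\xi\quad\text{for limit ordinals }\eta<\lambda.
\]
We use the following blocks.
\begin{itemize}
\item At level $1$, there is one block for each $y\in T_0$, with $\lambda=\omega$ and $d_\xi=y$. It is called the \emph{column} of $y$.
\item At level $n+1\ge2$, we use all blocks with $y\in T_n\setminus T_0$ and $\lambda\le|T_n|$.
\end{itemize}
Each block $b$ is regarded as a set of new points $b_\xi$, $\xi<\lambda$. The poset $T_{n+1}$ consists of $T_n$ and the blocks of level $n+1$. Its only new order relations are
\[
b_\xi\le b_\eta\iff\xi\le\eta,\qquad
b_\xi\le z\iff y\le z\text{ or }d_\xi\le z\quad(z\in T_n).
\]

Meet-continuous dcpos with auxiliary tails that disappear in the limit also occur in the work of Xu and Ji \cite{XuJi}. The compactness argument in (iii) below parallels the one they give for their row-tail dcpo.

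\begin{lemma}\label{lem:T}
The poset $T$ has the following properties.
\begin{enumerate}
\item It is a dcpo in which each $T_n$ is an upper set. Every directed subset has a tail in $T_0$ or in a single block. For a block $b$ and $\varnothing\neq\Xi\subseteq\lambda$, the supremum of $\{b_\xi:\xi\in\Xi\}$ is $b_{\sup\Xi}$ if $\sup\Xi<\lambda$, and is the top of $b$ otherwise.
\item It is meet-continuous.
\item If $H\subseteq T$ is compact, then $\up H$ meets only finitely many blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By construction $T_n$ is an upper set, and points in distinct blocks of the same level are incomparable. Give the points of $T_0$ level $0$. The tail of a directed set at a point of least level then lies in $T_0$ or in one block. If $b$ has level $n+1$, an upper bound $z\in T_n$ of $\{b_\xi:\xi\in\Xi\}$ satisfies $z\ge y$ or $z\ge\bigvee_{\xi\in\Xi}d_\xi$. The two requirements on the guide now give the stated suprema. By induction every $T_n$ is a dcpo, and hence so is $T$.

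(ii) We prove by induction on $|D|$ that $y\in\cl(\dn y\cap\dn D)$ for all directed $D$ and all $y\le\bigvee D$. This is clear for finite $D$. A point of $T_0$ is the supremum of its column, so we may assume $y\notin T_0$. Passing to a tail, we may also assume that $D$ is infinite and that $D$ and $y$ lie in some $T_n$. Take $(D_\xi)$ as in Lemma~\ref{lem:iwamura}. There is a block $b$ of level $n+1$ with top $y$ and guide $d_\xi=\bigvee D_\xi$. Since $b_\xi\le y$ and $b_\xi\le d_\xi$, the induction hypothesis gives
\[
b_\xi\in\cl(\dn b_\xi\cap\dn D_\xi)\subseteq\cl(\dn y\cap\dn D).
\]
Finally, $y=\bigvee_\xi b_\xi$.

(iii) We have $\up b_\xi\subseteq b\cup\up y\cup\up d_\xi$. By induction on the level, each principal upper set meets only finitely many blocks. Suppose that the compact set $\up H$ contains points $z_0,z_1,\dots$ from distinct blocks, and put $H_m=\bigcup_{k\ge m}\dn z_k$. Each point of $T$ is below only finitely many $z_k$. Hence $\bigcap_mH_m=\varnothing$, and every directed subset of $H_m$ has a tail in a finite union of the sets $\dn z_k$, $k\ge m$. So the $H_m$ are closed. They decrease and all meet $\up H$, contradicting compactness.
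\end{proof}

Let $\iota:X\to T$ be the inclusion. We compare maps below $\iota$ with states by collapsing finitely many blocks at a time.

\begin{definition}
Let $Z$ be a finite extension of $X$, and let $V\supseteq T_0$ be an upper subset of $T$. A Scott-continuous map $r:V\to Z^\top$ is a \emph{chart} if the following conditions hold.
\begin{itemize}
\item[(C1)] The set $V$ meets only finitely many blocks. For each such block $b$, the least $\xi$ with $b_\xi\in V$ is zero or a successor.
\item[(C2)] The map $r$ is the identity on $T_0=X^\top$.
\item[(C3)] If $v\in V\setminus T_0$ and $r(v)\in X$, then $v$ lies in the column of $r(v)$.
\end{itemize}
If $g\in[X\to T]$ satisfies $g\le\iota$ and $g[X]\subseteq V$, then $r(g(x))\le x$, so $(Z,r\circ g)$ is a state. The chart is \emph{bad for $g$} if $g[X]\subseteq V$ and this state is not reducible.
\end{definition}

\begin{lemma}\label{lem:extension}
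Let $r:V\to Z^\top$ be a chart that is bad for $g$, and let $Q\supseteq V$ be an upper subset of $T$ that meets only finitely many blocks. Then there is a chart that is bad for $g$ and whose domain is a Scott-open subset of the dcpo $Q$.
\end{lemma}

\begin{proof}
Call a block \emph{missing} if it meets $Q$, does not meet $V$, and has its top in $V$. Let $E\subseteq Q$ be directed with $\bigvee E\in V$. By Lemma~\ref{lem:T}(i) and (C1), $E$ meets $V$ unless it has a tail in a missing block. Thus we are done if no block is missing. Likewise, if no block of level at most $n$ is missing, then $V\cap T_n$ is open in $Q\cap T_n$.

Let $b$ be a missing block of least level $n+1$, with top $y$ and guide $(d_\xi)$. We shall produce a bad chart whose domain is $V$ together with a final segment of $b$ contained in $Q$. Since $Q$ meets only finitely many blocks, finitely many repetitions leave no block missing.

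\medskip
\noindent\textbf{Claim 1.} If $b$ is not a column, we may assume that $r(y)\notin X$.

Suppose that $r(y)=x\in X$. Since $y\notin T_0$, condition (C3) places $y$ in the column of $x$. Put
\[
N=\{v\in V:v\le y\text{ and }r(v)\in X\}.
\]
By (C3), each $v\in N$ lies in a column, which must be the one containing $y$. Hence $N$ is finite and $r[N]=\{x\}$. Form $Z'$ by adding to $Z$ a point $t$ that is strictly above exactly the points of $\dn x\setminus X$ and strictly below exactly the points of $\up x$. Let $r'$ take the value $t$ on $N$ and agree with $r$ elsewhere.

The map $r'$ is monotone. Indeed, $r$ sends points of $V\setminus N$ below $y$ into $\dn x\setminus X$, and sends points above a member of $N$ into $\up x$. Now let $E\subseteq V$ be directed without a greatest element. A tail of $E$ avoids the finite set $N$. If $\bigvee E\in N$, then $r$ sends this tail into the finite set $Z\setminus X$ and its supremum to $x$, which is impossible. So $r'$ agrees with $r$ on this tail and at its supremum. Thus $r'$ is Scott-continuous and is a chart.

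The map $p:Z'\to Z$ that fixes $Z$ and sends $t$ to $x$ is monotone, and $p\circ r'\circ g=r\circ g$. By (R3), $r'$ is bad for $g$. Since $r'(y)=t$, the claim follows.

\medskip
\noindent\textbf{Claim 2.} We may further assume that $d_\xi\in V$ and $r(y)\le r(d_\xi)$ for all large $\xi$.

For a column this is trivial, since $d_\xi=y$. Let $b$ be any other block. As $Q$ meets $b$, it contains $d_\xi$ for all large $\xi$. The supremum of the guide is above $y$, so it lies in $V\cap T_n$. This set is open in $Q\cap T_n$, and therefore $d_\xi\in V$ for all large $\xi$. The corresponding values $r(d_\xi)$ form a chain whose supremum is above $r(y)$.

If this chain has a greatest element, the claim holds. Otherwise the chain omits $\top$ and has a tail $D$ in $X$. Then $r(y)\le\bigvee D\in X$, so $r(y)\in Z\setminus X$ by Claim~1. By (R4), there is $d\in D$ such that $(Z[r(y)\le d],r\circ g)$ is not reducible. Replacing $Z$ by $Z[r(y)\le d]$ proves the claim.

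\medskip
Choose a successor ordinal $\eta$ with $b_\eta\in Q$, $d_\eta\in V$ and $r(y)\le r(d_\eta)$. Put
\[
V'=V\cup\{b_\xi:\xi\ge\eta\},
\]
and extend $r$ by $r(b_\xi)=r(y)$. The points outside $b$ that lie above a new point belong to $\up y\cup\up d_\eta\subseteq V$. No point of $V$ lies below a new point. Hence $V'$ is an upper set contained in $Q$, and the extension is monotone. A directed subset of $V'$ either has a tail in $V$, or consists of new points and has a new point or $y$ as its supremum. So the extension is Scott-continuous. Conditions (C1) and (C2) are clear. Condition (C3) is immediate if $b$ is a column, and follows from Claim~1 otherwise. Since $r\circ g$ is unchanged, the extended chart is bad for $g$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $X$ be a compact dcpo that is not reducible. Then $[X\to T]$ is not meet-continuous, and $\iota\notin\cl\Afin(\iota)$.
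\end{proposition}

\begin{proof}
Put
\[
\mathcal C=\{g\in[X\to T]:g\le\iota\text{ and no chart is bad for }g\}.
\]
The identity $T_0\to X^\top$ is a chart that is bad for $\iota$. Thus $\iota\notin\mathcal C$.

We show that $\mathcal C$ is closed. If $g\le g'\le\iota$, then by (R2) a chart that is bad for $g$ is also bad for $g'$. Hence $\mathcal C$ is a lower set. Let $(g_i)$ be directed in $\mathcal C$ with supremum $g$, and suppose that a chart with domain $V$ is bad for $g$. Fix $i_0$ and consider only the maps $g_i\ge g_{i_0}$. They all take their values in
\[
Q=V\cup\up g_{i_0}[X],
\]
which meets only finitely many blocks by Lemma~\ref{lem:T}(iii). Lemma~\ref{lem:extension} gives a chart $r':V'\to(Z')^\top$ that is bad for $g$, with $V'$ open in $Q$. The sets $g_i^{-1}(V')$ form a directed open cover of $X$. By compactness, $g_i[X]\subseteq V'$ for all large $i$. For these $i$, the state $(Z',r'\circ g_i)$ is reducible because $g_i\in\mathcal C$. The maps $r'\circ g_i$ have supremum $r'\circ g$, so $(Z',r'\circ g)$ is reducible by (R2). This contradiction proves $g\in\mathcal C$.

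By (R1), $\Afin(\iota)\subseteq\mathcal C$, which gives the second assertion. For the first, let $c_k:X\to T$ be the constant map whose value is the $k$th point of the column of $\top$. Then $\iota\le\bigvee_kc_k$. Suppose that $g\le\iota$ and $g\le c_k$. No value of $g$ lies in $T_0$ or in the column of a point of $X$. By (C3), any chart $r:V\to Z^\top$ with $g[X]\subseteq V$ sends $g[X]$ into the finite set $Z\setminus X$. So $g\in\mathcal C$ by (R1). Hence $\cl(\dn\iota\cap\dn\{c_k:k\in\N\})\subseteq\mathcal C$, and this closure omits $\iota$.
\end{proof}

Let $\Lambda=\{\alpha,\beta,\gamma\}$, where $\alpha$ and $\beta$ are incomparable and below $\gamma$. The first part of the next lemma is the compactness test from the proof of \cite[Proposition~5.9]{HLZZ}.

\begin{lemma}\label{lem:compact}
If $X$ is not compact, then $[X\to\Lambda]$ is not meet-continuous, and $\Afin(f)=\varnothing$ for some Scott-continuous map $f$ from $X$ to an algebraic domain.
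\end{lemma}

\begin{proof}
Let $(W_i)_{i\in I}$ be a directed cover of $X$ by proper open subsets. Let $g_i$ be $\gamma$ on $W_i$ and $\beta$ elsewhere. The constant map $\alpha$ is below $\bigvee_ig_i$ but has no common lower bound with any $g_i$. For the second part, map $X$ into the algebraic domain of nonempty subsets of $I$ by $f(x)=\{i:x\in W_i\}$. Choosing one index from each value of a map in $\Afin(f)$ would give a finite subcover.
\end{proof}

Let $L_X$ be the disjoint union of $T$ and $\Lambda$, with no order relations between them. It is a meet-continuous dcpo, and both $T$ and $\Lambda$ are retracts of it.

\begin{theorem}\label{thm:main}
For an arbitrary dcpo $X$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is reducible.
\item $[X\to L]$ is meet-continuous for every meet-continuous dcpo $L$.
\item $[X\to L_X]$ is meet-continuous.
\item $f\in\cl\Afin(f)$ for every meet-continuous dcpo $L$ and every $f\in[X\to L]$.
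\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sufficient}, (i) implies (ii) and (iv). Clearly (ii) implies (iii). If (iii) holds, then the retracts $[X\to\Lambda]$ and $[X\to T]$ of $[X\to L_X]$ are meet-continuous. Thus either of (iii) and (iv) makes $X$ compact, by Lemma~\ref{lem:compact}, and then reducible, by Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:tree} and Theorem~\ref{thm:main}, $X_C$ preserves meet-continuity exactly when $C$ is countable. A theorem of Hurewicz \cite[Theorem~27.5]{Kechris} shows that the countable closed sets do not form a Borel subset of the hyperspace of $2^\N$. So, even for the dcpos $X_C$, no Borel condition on $C$ can replace the transfinite induction in Definition~\ref{def:reducible}.
\end{remark}

\section{Characterizing RB-domains among all dcpos}\label{sec:rb}

We finally apply the main theorem to meet-continuous $X$ and determine what algebraic targets can still detect. Luan and Li \cite{LuanLi2026} constructed a core-compact web space, the topological counterpart \cite{Erne} of a meet-continuous dcpo, that is not a C-space although its function spaces into RB-domains are all RB-domains. The next proposition uses a more demanding target. The device of forcing finite images by constant maps with finite principal ideals is taken from \cite{ShenEtAl,Chen,HLZZ}.

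Let $P$ consist of the empty set and those finite sets $p\subseteq(\N\setminus\{0\})\times\N$ that have exactly one element with largest first coordinate. Denote this coordinate by $\ell(p)$, and put $\ell(\varnothing)=0$. Under inclusion, $P$ is a countable directed poset whose principal ideals are finite. Let $A_0=\Idl(P)$; its least element is $\bot=\{\varnothing\}$.

\begin{proposition}\label{prop:corecompact}
Let $X$ be a core-compact meet-continuous dcpo. If $[X\to A_0]$ is meet-continuous, then $X$ is continuous.
\end{proposition}

\begin{proof}
Suppose that $X$ is not continuous. Then there are a point $x$ and an open neighbourhood $U'$ of $x$ such that $x\notin\Int\up y$ for all $y\in U'$. Indeed, otherwise each set $\{y:x\in\Int\up y\}$ would be directed with supremum $x$, and its members are way below $x$. Choose open sets with $x\in V_0\ll U\ll U'$.

Every open neighbourhood $W$ of $x$ contains a nonempty finite set with no lower bound in $U$. To see this, note that no point of $U'$ is below all of $W$. So the open sets $X\setminus\dn w$, $w\in W$, cover $U'$, and finitely many of them cover $U$.

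By meet-continuity, $\up(W\cap\dn y)$ is open for every open $W$ and every $y\in X$. Given an open neighbourhood $V_{n-1}$ of $x$, we can therefore choose a nonempty finite set $G_n\subseteq\up(V_{n-1}\cap\dn x)$ with no lower bound in $U$. Then
\[
V_n=\bigcap_{y\in G_n}\up(V_{n-1}\cap\dn y)
\]
is an open neighbourhood of $x$ contained in $V_{n-1}$. List $G_n=\{y_{n,k}:k\in\N\}$, with repetitions, and define
\[
s(z)=\{p\in P:z\in U\setminus\dn y_{n,k}\text{ for all }(n,k)\in p\}\qquad(z\in X).
\]
If $z\notin U$, then $s(z)=\bot$. If $z\in U$, then for every $n\ge1$ there is $k$ with $z\nleq y_{n,k}$, so $s(z)$ is an ideal different from $\bot$. Each set $\{z:p\in s(z)\}$ is open. Hence $s\in[X\to A_0]$.

Since $\mathcal O(X)$ is continuous, the set
\[
\{g\in[X\to A_0]:V_0\ll g^{-1}(A_0\setminus\{\bot\})\}
\]
is an open neighbourhood of $s$. Moreover, $s$ is below the directed supremum of the constant maps with values $\dn p$, $p\in P$. By meet-continuity of $[X\to A_0]$, this neighbourhood contains a map $g$ below both $s$ and one of these constants. The values of $g$ are finite ideals, hence principal. We may thus regard $g$ as a monotone map $X\to P$ with $g(z)\in s(z)$ for all $z$, and with $g(z)\neq\varnothing$ for $z\in V_0$.

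We claim that $\ell(g(z))>n$ for every $z\in V_n$. This holds for $n=0$. Assume it for $n-1$, and let $z\in V_n$. Then $\ell(g(z))\ge n$. If equality holds, let $(n,k)$ be the unique element of $g(z)$ with first coordinate $n$. There is $z'\in V_{n-1}$ below both $z$ and $y_{n,k}$. We have $g(z')\subseteq g(z)\setminus\{(n,k)\}$, so $\ell(g(z'))\le n-1$, contrary to the induction hypothesis. This proves the claim. Since $x\in V_n$ for all $n$, we have reached a contradiction.
\end{proof}

\begin{theorem}\label{thm:rb}
For an arbitrary dcpo $X$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is an RB-domain.
\item $X$ is meet-continuous, and $[X\to L]$ is meet-continuous for every meet-continuous dcpo $L$.
\item $X$ is meet-continuous and core-compact, and $[X\to A]$ is meet-continuous for every algebraic domain $A$.
\item $X$ is meet-continuous, and $[X\to E]$ is continuous for every domain $E$.
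\end{enumerate}
Meet-continuity of $X$ cannot be omitted from any of \textup{(ii)--(iv)}, and core-compactness cannot be omitted from \textup{(iii)}.
\end{theorem}

\begin{proof}
An RB-domain is meet-continuous and reducible. So (i) implies (ii) by Theorem~\ref{thm:sufficient}, and (iv) by Theorem~\ref{thm:known}(i). If (ii) holds, then $X$ is reducible by Theorem~\ref{thm:main} and quasicontinuous by Proposition~\ref{prop:quasi}. Hence it is core-compact, and (iii) follows. Condition (iv) also implies (iii), because $\mathcal O(X)\cong[X\to\mathbf 2]$ for the two-element chain $\mathbf 2$. Finally, if (iii) holds, then $X$ is continuous by Proposition~\ref{prop:corecompact} and an RB-domain by Theorem~\ref{thm:known}(ii).

For countable $C$, the dcpo $X_C$ satisfies (ii)--(iv) apart from its own meet-continuity, by Propositions~\ref{prop:tree} and~\ref{prop:quasi} and Theorem~\ref{thm:sufficient}. The lattice $B$ satisfies (iii) apart from core-compactness, by Proposition~\ref{prop:box}. Neither is an RB-domain.
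\end{proof}

\begin{corollary}
In the category of meet-continuous dcpos and Scott-continuous maps, the exponentiable objects are exactly the RB-domains.
\end{corollary}

\begin{proof}
Finite products of meet-continuous dcpos are meet-continuous, as one sees by lowering one coordinate at a time. Thus $[X\to L]$ is an exponential in this category whenever it is meet-continuous. Conversely, suppose that an exponential $L^X$ exists. As in Smyth's argument \cite{Smyth}, its universal property for the one-point dcpo identifies its points with those of $[X\to L]$, and its universal property for $\mathbf 2$ identifies the two orders. Hence $[X\to L]$ is meet-continuous. The result now follows from Theorem~\ref{thm:rb}.
\end{proof}

\end{document}
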